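\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}[theorem]{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dsum}{dsum}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\poly}{poly}

\title{List Decoding Direct Sum Codes,\\ One Coordinate at a Time}
\author{Claude}
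\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Alev, Jeronimo, Quintana, Srivastava and Tulsiani [SODA 2020] proved that the
direct sum ($k$-XOR) lifting of a uniquely decodable binary code can be list
decoded from a $1/2-\eps$ fraction of errors, when the sums are taken over the
faces of a high-dimensional expander or over the walks on an expander graph.
We give a short, self-contained proof of both cases, and of the consequence
for direct product codes.

The decoder is deterministic and uses neither semidefinite programming nor a
regularity lemma. It views the received word as a matrix and guesses the
projection of the base codeword onto a few top singular vectors. Either the
signs of this projection nearly equal the codeword, or the projection turns
the received word into one for $(k-1)$-XOR with a larger correlation. As in
Levin's proof of the XOR lemma, the second outcome can occur only
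$O(\log(1/\eps))$ times.

\section{Introduction}

Let $\Cc_1$ be a binary code of length $n$, and fix a collection of $k$-tuples
from $[n]$. The \emph{direct sum lifting} of $\Cc_1$ records, for each
codeword, the parity of its bits on every tuple. If the collection is sparse
and pseudorandom, the lifted code has constant rate and distance close to
$1/2$. Ta-Shma's codes~\cite{TS17} are of this form. Alev et
al.~\cite{AJQST20} showed that, for two kinds of collections, a unique decoder
for $\Cc_1$ gives a list decoder for the lifted code. The purpose of this
paper is to prove their result by an elementary argument.

\medskip\noindent\textbf{Expanding Structures.}\enspace
The two collections are the set $X(k)$ of $k$-element faces of a
high-dimensional expander (HDX), and the set $W_G(k)$ of $k$-vertex walks on
an expander $G$. We use one property that they share: the bipartite graph
joining an entry of a random tuple to the sequence of earlier entries is an
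expander. This is a form of the \emph{splittability} condition of
\cite{AJT19,AJQST20}, and we verify it directly in both cases.

\medskip\noindent\textbf{Our Results.}\enspace
Fix $0<\eps_0<1/2$. As in~\cite{AJQST20}, implied constants may depend on
$\eps_0$. Let $\eps\in(0,\eps_0)$, and let $\Cc_1$ be any binary code of
length $n$, rate $r_1$ and distance at least $1/2-\eps_0$, with a unique
decoder running in time $t(n)$.

\begin{theorem}[Direct Sum Lifting on HDXs (Informal)]\label{thm:hdx}
There is $k=O(\log(1/\eps))$ with the following property. If $X(\le d)$ is a
$\gamma$-HDX on $[n]$ with $d\ge k$ and $\gamma\le\eps^{O(1)}$, then the
direct sum lifting of $\Cc_1$ on $X(k)$ has distance at least $1/2-\eps^2$ and
rate $r_1n/|X(k)|$. It can be list decoded up to radius $1/2-\eps$ in
deterministic time $n^{\eps^{-O(1)}}\cdot t(n)$.
\end{theorem}

\begin{theorem}[Direct Sum Lifting on Expander Walks (Informal)]\label{thm:walk}
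If $G$ is a $D$-regular two-sided $\gamma$-expander on $[n]$ with
$\gamma\le\eps^{O(1)}$, the same holds for the lifting on $W_G(k)$, with rate
$r_1/D^{k-1}$.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. It implies both cases of the
main result of~\cite{AJQST20}, namely their Theorems~1.1 and~1.4 and the
formal versions, Theorems~7.1 and~9.2 (see Remark~\ref{rem:compare}). Their
corollary on direct products is recovered in Section~\ref{sec:product}. Their
intermediate theorem on ``two-step tensorial'' liftings, whose hypothesis
concerns Sum-of-Squares (SOS) rounding, is neither used nor reproved here.

\medskip\noindent\textbf{Our techniques.}\enspace
We combine two known ideas. The first is the induction in Levin's proof of
Yao's XOR lemma~\cite{Lev87,GNW95}: a predictor for a parity of $k$ bits
yields either a good predictor for one bit, or a better predictor for a parity
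of $k-1$ bits. (For XOR lemmas as list decoders, see Trevisan~\cite{Tre03}.)

The second is subspace enumeration, due to Kolla and Tulsiani and to Arora,
Barak and Steurer (see~\cite{Kol10,ABS10}). It applies because a signing of an
expander has few large singular values. A bound of this kind was proved by
Anderson, Hopkins, Rajaraman and Steurer~\cite{AHRS25}, building on
\cite{BRS11,BHSV25}, and was used there together with semidefinite programming
to approximate $2$-CSPs. Lemma~\ref{lem:rank} is a bipartite version of that
bound, and we claim no novelty for it.

Our contribution is Lemma~\ref{lem:step}, which shows that subspace
enumeration carries out Levin's inductive step on a sparse collection of
tuples. The decoder simply iterates this lemma.

\medskip\noindent\textbf{Related work.}\enspace
The proof in~\cite{AJQST20} minimizes an entropic proxy over an SOS
relaxation, rounds by conditioning, and then uses parity sampling to return to
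the base code. The simplest earlier proof that we know is by Jeronimo,
Srivastava and Tulsiani~\cite{JST21} (see also~\cite[Chapter~5]{Sri24}). They
prove a weak regularity lemma for sparse splittable tensors, and make it
algorithmic by an induction that calls the semidefinite cut-norm algorithm of
Alon and Naor~\cite{AN06}. They then search over the partition generated by
the resulting cuts, and finish with parity sampling. The argument below needs
no decomposition of the received tensor, no cut-norm algorithm and no
partition, and the analysis of the decoder makes no use of parity sampling. On
the other hand, their randomized decoder runs in near-linear time in the block
length, while we claim only a fixed polynomial.

Richelson and Roy~\cite{RR22} use SDP hierarchies to decode Ta-Shma's codes
nearly up to the Johnson bound, a regime that we do not treat. Direct product
codes on HDXs were first list decoded by Dinur et al.~\cite{DHKLT19}, and
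Dikstein et al.~\cite{DHIP26} recently gave local list decoders for codes
built from particular HDXs.

\section{Preliminaries}

\subsection{Simplicial Complexes and Walks}

A weighted graph is a \emph{$\gamma$-expander} if its random walk operator has
second largest singular value at most $\gamma$. For a $D$-regular graph $G$ on
$[n]$, let $W_G(k)$ be the collection of its $nD^{k-1}$ walks with $k$
vertices.

A pure weighted simplicial complex $X(\le d)$ is specified by a distribution
$\Pi_d$ on $d$-element subsets of $[n]$. Let $\Pi_i$ be the law of a uniformly
random $i$-element subset of a sample from $\Pi_d$, and let $X(i)$ be its
support. For $0\le i\le d-2$, the \emph{link graph} of $s\in X(i)$ gives
weight $\Pi_{i+2}(s\cup\{a,b\})$ to each pair $\{a,b\}$ disjoint from $s$. The
complex is a \emph{$\gamma$-HDX}~\cite{DK17} if all its link graphs are
$\gamma$-expanders. We keep two conventions of~\cite{AJQST20}: $\Pi_1$ is
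uniform on $[n]$, and when $X(k)$ indexes a code, each face is repeated in
proportion to its weight under $\Pi_k$.

\subsection{Codes and Lifts}

We write bits as $\pm1$, so that parities become products, and we write
$\Delta$ for relative Hamming distance. A \emph{unique decoder} for a code of
distance at least $1/2-\eps_0$ always returns a codeword or reports failure,
and it returns the codeword $z$ on every input at distance less than
$1/4-\eps_0/2$ from $z$.

Each of our collections gives a random tuple $w=(w_1,\dots,w_k)\in[n]^k$. For
$W_G(k)$ it is a uniformly random walk. For $X(k)$ it is a face drawn from
$\Pi_k$ and listed in uniformly random order. The \emph{direct sum lifting} of
$z\colon[n]\to\{\pm1\}$ is
\[
  \dsum(z)(w)=z(w_1)\cdots z(w_k).
\]
We regard a received word $\tilde y$ as a $[-1,1]$-valued function of $w$, by
averaging its entries over all copies of the face or walk $w$. Then
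\begin{equation}\label{eq:corr}
  \E[\tilde y(w)\cdot\dsum(z)(w)]=1-2\Delta(\tilde y,\dsum(z)),
\end{equation}
where the distance on the right is that of the original received word.

\subsection*{Notation}

All random variables have finite support. For real random variables,
$\ip fh=\E[fh]$ and $\norm f^2=\E[f^2]$. For vectors, $P\cdot Q$ and $|P|$ are
the Euclidean inner product and norm, and matrices are treated as vectors of
their entries. We write $w_{<i}=(w_1,\dots,w_{i-1})$, which is empty for
$i=1$, and $w_{\le i}=(w_1,\dots,w_i)$. The point of $[-1,1]$ nearest to $x$
is $\clip(x)$, and $\sgn(0)=1$. The symbol $\log$ denotes the base $2$
logarithm. We describe the algorithm in real arithmetic with exact singular
value decompositions. Appendix~\ref{app} checks that finite precision
suffices.

\section{Proof Strategy and Organization}

Suppose that $g(w)\in[-1,1]$ has correlation $\alpha$ with $\dsum(z)$. If we
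knew $z$, we could remove the last coordinate by forming
\[
  T_gz=\E[g(w)\,z(w_k)\mid w_{<k}].
\]
This function has the same correlation $\alpha$ with
$z(w_1)\cdots z(w_{k-1})$. The linear operator $T_g$ is known to the decoder,
and it has only a constant number of large singular values. To approximate
$T_gz$, it is therefore enough to guess the projection $f$ of $z$ onto a known
space of constant dimension.

If $\norm f$ is close to $1$, then $f$ is close to $z$, and the unique decoder
recovers $z$ from $\sgn f$. Otherwise $\norm f\le\rho$ for a constant
$\rho<1$, and expansion shows that $|T_gf|$ is essentially bounded by $\rho$.
Dividing by $\rho$ gives a bounded function of $k-1$ coordinates with
correlation about $\alpha/\rho$. Correlations cannot exceed $1$, so the first
case must occur within $O(\log(1/\alpha))$ steps.

\subsection*{Organization of Results}

Section~\ref{sec:split} proves that both collections are splittable and bounds
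the distance of the lifted code. Section~\ref{sec:decode} gives the decoder
and its analysis. Section~\ref{sec:inst} chooses the parameters for the main
theorem, and Section~\ref{sec:product} treats direct products.

\section{Splittable Tuples and Distance of Direct Sum}\label{sec:split}

\begin{definition}[Splittability]
A pair of random variables $(A,B)$ is \emph{$\lambda$-expanding} if every real
function $f=f(A)$ satisfies
\[
  \norm{\E[f\mid B]-\E f}\le\lambda\norm f.
\]
A random tuple $w\in[n]^k$ is \emph{$\lambda$-splittable} if, for every $i$,
the entry $w_i$ is uniform on $[n]$ and the pair $(w_i,w_{<i})$ is
$\lambda$-expanding.
\end{definition}

For example, the endpoints of a random directed edge of a $\gamma$-expander
form a $\gamma$-expanding pair. If $(A,B)$ is $\lambda$-expanding, then
vector-valued functions $P=P(A)$ and $Q=Q(B)$ satisfy the mixing inequality
\begin{equation}\label{eq:mix}
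  \bigl|\E[P\cdot Q]-\E P\cdot\E Q\bigr|
  =\bigl|\E\bigl[(\E[P\mid B]-\E P)\cdot Q\bigr]\bigr|
  \le\lambda\sqrt{\E|P|^2\;\E|Q|^2},
\end{equation}
by Cauchy--Schwarz and the definition applied to each coordinate of $P$.

\subsection{Expander Walks and HDXs are Splittable}

For HDXs, the next lemma is a special case of known bounds on swap
walks~\cite{AJT19,DD19,GLL22}. We include the short proof.

\begin{lemma}[Splittability of the two collections]\label{lem:split}
The random tuple of $W_G(k)$ is $\gamma$-splittable if $G$ is a regular
$\gamma$-expander. The random tuple of $X(k)$ is $\sqrt k\gamma$-splittable if
$X(\le d)$ is a $\gamma$-HDX and $d\ge k$.
\end{lemma}

\begin{proof}
In both cases each $w_i$ is uniform, and the condition for $i=1$ is trivial.
Let $i\ge2$ and $f=f(w_i)$. For walks, $\E[f\mid w_{<i}]=\E[f\mid w_{i-1}]$
and $(w_i,w_{i-1})$ is a random directed edge of $G$, which proves the claim.

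For HDXs, put $f_j=\E[f\mid w_{\le j}]$, so that $f_0=\E f$. Let $1\le j<i$.
Conditioned on $w_{<j}$, the pair $(w_i,w_j)$ is a random directed edge of the
link graph of $\{w_1,\dots,w_{j-1}\}$, a face of size at most $d-2$. Hence
\[
  \E[(f_j-f_{j-1})^2\mid w_{<j}]\le\gamma^2\,\E[f^2\mid w_{<j}].
\]
Martingale differences are orthogonal, so taking expectations and summing over
$j$ gives $\norm{f_{i-1}-f_0}^2\le(i-1)\gamma^2\norm f^2$.
\end{proof}

\subsection{Distance of the Direct Sum Lifting}

\begin{lemma}[Distance amplification]\label{lem:dist}
Let $w\in[n]^k$ be $\lambda$-splittable, with $k$ odd. If
$\Delta(z,z')\ge1/2-\eps_0$, then
\[
  \Delta(\dsum(z),\dsum(z'))\ge\frac12-\frac{(2\eps_0)^k+k\lambda}{2}.
\]
\end{lemma}

\begin{proof}
Let $x=zz'$ be the pointwise product, and let $b\in[-1,2\eps_0]$ be its mean.
Put $a_i=\E[x(w_1)\cdots x(w_i)]$, with $a_0=1$. By~\eqref{eq:mix},
$|a_i-b\,a_{i-1}|\le\lambda$, and so $|a_k-b^k|\le k\lambda$. Since $k$ is
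odd, $b^k\le(2\eps_0)^k$. The distance in question is $(1-a_k)/2$.
\end{proof}

\section{Abstract List Decoding}\label{sec:decode}

The following theorem does not involve a base code. It finds an approximation
to every word whose lifting is correlated with $\tilde y$.

\begin{theorem}[List Decoding Theorem]\label{thm:decode}
Let $\eta,\beta\in(0,1]$ and $m=\lceil(2/\eta)\ln(2/\beta)\rceil$. Let
$w\in[n]^k$ be a $\lambda$-splittable random tuple with support $W$, where
\[
  k\ge m\qquad\text{and}\qquad\lambda\le(\eta\beta)^2/288.
\]
Given the distribution of $w$ and a function $\tilde y\colon W\to[-1,1]$,
Algorithm~\ref{alg} outputs a list $\Mc\subseteq\{\pm1\}^n$ such that every
$z\in\{\pm1\}^n$ with $\ip{\tilde y}{\dsum(z)}\ge\beta$ is at distance less
than $\eta$ from a member of $\Mc$. The list has size at most
$L=\exp(O_\eta(\beta^{-2}\log^2(2/\beta)))$, and the running time is
$L\cdot\poly(k,|W|)$.
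\end{theorem}

Throughout this section we set
\[
  \rho=1-\eta/2\qquad\text{and}\qquad\delta=\eta\beta/12,
  \qquad\text{so that}\qquad\lambda\le\delta^2/2.
\]

\subsection{Few Large Singular Values}

Let $(A,B)$ be a $\lambda$-expanding pair with $A$ uniform on $[n]$, and let
$g=g(A,B)$ take values in $[-1,1]$. Define an operator from functions of $A$
to functions of $B$ by
\[
  T_gf=\E[g(A,B)f(A)\mid B].
\]
Its singular values, taken with respect to $\ip{\cdot}{\cdot}$, are at most
$1$ by Jensen's inequality. The next proof uses the normalized tensor square
of~\cite{BRS11}.

\begin{lemma}[Threshold rank, cf.~\cite{AHRS25}]\label{lem:rank}
If $T_g$ has $r$ singular values that are at least $\tau>0$, then
$r\tau^2\le1+\lambda r$.
\end{lemma}

\begin{proof}
Assume $r\ge1$. Take orthonormal $u_1,\dots,u_r$ and orthonormal
$v_1,\dots,v_r$ with $T_gu_j=\sigma_jv_j$ and $\sigma_j\ge\tau$. The random
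vectors $U=(u_j(A))_{j\le r}$ and $V=(v_j(B))_{j\le r}$ satisfy
$\E|U|^2=\E|V|^2=r$ and
\[
  r\tau\le\sum_j\ip{T_gu_j}{v_j}=\E[g\;(U\cdot V)]\le\E|U\cdot V|.
\]
Let $P=UU^{\mathsf T}/|U|$ and $Q=VV^{\mathsf T}/|V|$, reading $0/0$ as $0$.
Then $|P|=|U|$, $|Q|=|V|$, $P\cdot Q\ge0$, and
$(U\cdot V)^2=|U||V|\,(P\cdot Q)$. By Cauchy--Schwarz and~\eqref{eq:mix},
\[
  (r\tau)^2\le\E\bigl[|U||V|\bigr]\;\E[P\cdot Q]
  \le r\,\bigl(|\E P|\,|\E Q|+\lambda r\bigr).
\]
The $(j,l)$ entry of $\E P$ is $\ip{u_j}{u_l/|U|}$. Bessel's inequality,
applied for each $l$, gives $|\E P|^2\le\sum_l\E[u_l^2/|U|^2]\le1$. Likewise
$|\E Q|\le1$, and the lemma follows on dividing by $r$.
\end{proof}

\subsection{Removing One Coordinate}

Let $u_1,\dots,u_r\colon[n]\to\R$ be orthonormal singular vectors of $T_g$ for
all the singular values that are at least $\delta$. Lemma~\ref{lem:rank} gives
$r\le2/\delta^2$. The decoder's guesses form the grid
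\[
  \Fc(g)=\Bigl\{\sum_{j=1}^rc_ju_j\;:\;c_j\in\delta^2\mathbb Z\cap[-1,1]\Bigr\},
  \qquad|\Fc(g)|\le F:=(3/\delta^2)^{2/\delta^2}.
\]
Each guess $f\in\Fc(g)$ gives a word $\sgn f\in\{\pm1\}^n$ and a
$[-1,1]$-valued function of $B$,
\[
  g_f=\clip(T_gf/\rho).
\]

\begin{lemma}[Decode or amplify]\label{lem:step}
For every $z\in\{\pm1\}^n$ there is $f\in\Fc(g)$ such that
\[
  \Delta(z,\sgn f)<\eta\qquad\text{or}\qquad\norm{T_gz-\rho\,g_f}\le3\delta.
\]
\end{lemma}

\begin{proof}
Write $z=\sum_jb_ju_j+z^\perp$, with $z^\perp$ orthogonal to every $u_j$.
Round each $b_j$ toward zero to a multiple $c_j$ of $\delta^2$, and let
$f=\sum_jc_ju_j$. Since $\norm z=1$, we have $f\in\Fc(g)$. Since
$(b_j-c_j)^2+c_j^2\le b_j^2$, we have
\begin{equation}\label{eq:pyth}
  \norm{z-f}^2+\norm f^2\le1.
\end{equation}
The functions $T_gu_1,\dots,T_gu_r,T_gz^\perp$ are orthogonal, and
$\norm{T_gz^\perp}\le\delta$. Hence
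\begin{equation}\label{eq:close}
  \norm{T_gz-T_gf}\le\sqrt{r\delta^4+\delta^2}\le2\delta.
\end{equation}

Suppose that $\Delta(z,\sgn f)\ge\eta$. Wherever $\sgn f$ differs from $z$ we
have $|z-f|\ge1$. Thus $\norm{z-f}^2\ge\eta$, and~\eqref{eq:pyth} gives
$\E|f|\le\norm f\le\sqrt{1-\eta}\le\rho$. Put
$e=\E\bigl[|f|\bigm|B\bigr]-\E|f|$, so that $\norm e\le\lambda$ by expansion.
Because $|g|\le1$, we have pointwise
\[
  |T_gf|\le\E\bigl[|f|\bigm|B\bigr]\le\rho+|e|.
\]
Now $\rho\,g_f$ is the truncation of $T_gf$ to $[-\rho,\rho]$, so
$\norm{T_gf-\rho\,g_f}\le\norm e\le\lambda\le\delta$. Together
with~\eqref{eq:close}, this is the second alternative.
\end{proof}

\subsection{The List Decoding Algorithm and its Correctness}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\begin{algo}[List Decoding Algorithm]\label{alg}\ \par
\noindent\textbf{Input}\quad A function $\tilde y\colon W\to[-1,1]$.\par
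\noindent\textbf{Output}\quad A list $\Mc\subseteq\{\pm1\}^n$.
\begin{enumerate}
\item Let $\Gc_k=\{\tilde y\}$. Let $\Mc$ and $\Gc_{k-1},\dots,\Gc_{k-m}$ be
  empty.
\item For $i=k,k-1,\dots,k-m+1$, take $(A,B)=(w_i,w_{<i})$. For every
  $g\in\Gc_i$ and every $f\in\Fc(g)$, add $\sgn f$ to $\Mc$ and add $g_f$ to
  $\Gc_{i-1}$.
\item Output $\Mc$.
\end{enumerate}
\end{algo}
\end{minipage}}

\begin{proof}[Proof of Theorem~\ref{thm:decode}]
By induction, each member of $\Gc_i$ is a $[-1,1]$-valued function of
$w_{\le i}$, so the algorithm is well defined. It handles at most
$F+\dots+F^m\le2F^m$ pairs $(g,f)$, each in time $\poly(k,|W|)$. This gives
the bounds on the list size and the running time.

Suppose that $z$ is at distance at least $\eta$ from every member of $\Mc$.
Start from $g_k=\tilde y$ and apply Lemma~\ref{lem:step} $m$ times. The first
alternative never holds, so we obtain functions $g_i\in\Gc_i$ with
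$\norm{T_{g_i}z-\rho\,g_{i-1}}\le3\delta$ for $k-m<i\le k$. Let
$y_i=z(w_1)\cdots z(w_i)$, with $y_0=1$. Conditioning on $w_{<i}$ and using
$\norm{y_{i-1}}=1$, we get
\[
  \ip{g_i}{y_i}=\ip{T_{g_i}z}{y_{i-1}}\le\rho\,\ip{g_{i-1}}{y_{i-1}}+3\delta.
\]
Since $\ip{g_{k-m}}{y_{k-m}}\le1$ and $\rho^m<\exp(-\eta m/2)\le\beta/2$, it
follows that
\[
  \ip{\tilde y}{\dsum(z)}=\ip{g_k}{y_k}\le\rho^m+\frac{3\delta}{1-\rho}
  <\frac\beta2+\frac\beta2=\beta.\qedhere
\]
\end{proof}

\section{Instantiation: Direct Sum on HDXs and Expander Walks}\label{sec:inst}

\begin{theorem}[Direct Sum Lifting]\label{thm:main}
Fix $0<\eps_0<1/2$, put $\eta=1/4-\eps_0/2$, and let $\eps\in(0,\eps_0)$. Let
$k$ be the least odd integer with $k\ge(2/\eta)\ln(1/\eps)$, and suppose that
\begin{equation}\label{eq:gamma}
  \gamma\le\frac{\eta^2\eps^2}{72\,k^{3/2}}.
\end{equation}
Consider either $X(k)$, for a $\gamma$-HDX $X(\le d)$ on $[n]$ with $d\ge k$
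and $\Pi_1$ uniform, or $W_G(k)$, for a $D$-regular $\gamma$-expander $G$ on
$[n]$. Let $N=|X(k)|$ or $N=nD^{k-1}$, respectively.

Let $\Cc_1$ be a binary code of length $n$, rate $r_1$ and distance at least
$1/2-\eps_0$, with a unique decoder running in time $t(n)$. Then
$\Cc_k=\dsum(\Cc_1)$ has the following properties.
\begin{itemize}
\item{[Distance]} Its distance is at least $1/2-\eps^2$.
\item{[Efficient List Decoding]} Given any word $\tilde y$, one can compute
  the list of all pairs $(z,\dsum(z))$ with $z\in\Cc_1$ and
  $\Delta(\tilde y,\dsum(z))\le1/2-\eps$ in deterministic time
  \[
    \exp\bigl(O(\eps^{-2}\log^2(1/\eps))\bigr)\cdot\bigl(\poly(N)+t(n)\bigr).
  \]
\item{[Rate]} Its rate is $r_1n/N$.
\item{[Linearity]} If $\Cc_1$ is linear, then so is $\Cc_k$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:split}, in both cases $w$ is $\lambda$-splittable with
$\lambda=\eta^2\eps^2/(72k)$. We have $(2\eps_0)^k=(1-4\eta)^k\le\eps^8$ and
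$k\lambda\le\eps^2$. By Lemma~\ref{lem:dist}, the liftings of distinct
codewords are at distance at least $1/2-\eps^2$. In particular $\dsum$ is
injective on $\Cc_1$, which gives the rate. Linearity holds because $\dsum$ is
a linear map over $\mathbb F_2$.

To decode, apply Theorem~\ref{thm:decode} with $\beta=2\eps$. Its hypotheses
hold, since $k\ge m$ and $\lambda\le\eta^2\eps^2/72=(\eta\beta)^2/288$. Run the
unique decoder on every member of $\Mc$, and keep the codewords $z$ with
$\Delta(\tilde y,\dsum(z))\le1/2-\eps$. By~\eqref{eq:corr}, every codeword
with this property has $\ip{\tilde y}{\dsum(z)}\ge\beta$. It is therefore at
distance less than $\eta$ from a member of $\Mc$, and the unique decoder finds
it. Finally, $|W|\le k!\,N$, and the factor $\poly(k!)$ is absorbed by the
first factor of the running time.
\end{proof}

\begin{remark}[Recovering the original parameters]\label{rem:compare}
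Since $k=O(\log(1/\eps))$ and $\eps<1/2$, condition~\eqref{eq:gamma} follows
from $\gamma\le\eps^{C}$ for a large constant $C$. This is the hypothesis
of~\cite{AJQST20} for walks. For HDXs they assume
\[
  \gamma\le(\log(1/\eps))^{-C\log(1/\eps)}
  \qquad\text{and}\qquad d\ge c\,(\log(1/\eps))^2/\eps.
\]
The first bound is at most $\eps^{C\log\log(1/\eps_0)}$, and
$\log\log(1/\eps_0)>0$. So for large constants $C$ and $c$, these assumptions
imply~\eqref{eq:gamma} and $d\ge k$.

Our radius $1/2-\eps$ equals the radius in their informal theorems, and
exceeds the radius $1/2-\sqrt\eps$ in their formal ones. After the input has
been read, the decoder works with $|W|\le n^k$ tuples, so its running time is
within their bound $n^{\eps^{-O(1)}}\cdot t(n)$. They apply a linear
projection to a nonlinear base code before lifting it. Because our $k$ is odd,
that projection can be taken to be the identity. This proves
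Theorems~\ref{thm:hdx} and~\ref{thm:walk}, and
\cite[Theorems~1.1, 1.4, 7.1 and~9.2]{AJQST20}.
\end{remark}

\section{List Decoding Direct Product Codes}\label{sec:product}

The \emph{direct product lifting} of $z$ records the whole restriction of $z$
to each face or walk. We decode it by the standard Fourier reduction to direct
sums, which is also the route taken in~\cite{AJQST20}.

\begin{corollary}[Direct Product Lifting]
Let $\Cc_1$ and $\eta$ be as in Theorem~\ref{thm:main}. Let $\eps\in(0,1)$,
$\ell=4\lceil(2/\eta)\ln(4/\eps)\rceil$ and
$\gamma\le\eta^2\eps^2/(1152\sqrt\ell)$. Consider the direct product lifting
of $\Cc_1$ on $X(\ell)$, for a $\gamma$-HDX with $d\ge\ell$, or on
$W_G(\ell)$, for a regular $\gamma$-expander. It can be list decoded up to
radius $1-\eps$ in time
$\exp(O(\eps^{-2}\log^2(2/\eps)))\cdot(\poly(N)+t(n))$, where $N$ is its block
length.
\end{corollary}

\begin{proof}
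Pick a uniformly random position of the code, with its tuple $w$ (randomly
ordered in the case of a face). Let $\tilde x_i$ be the value that the
received symbol at this position claims for $z(w_i)$. For a uniformly random
$S\subseteq[\ell]$,
\[
  \Pr[\tilde x_i=z(w_i)\text{ for all }i]
  =\E_S\,\E\Bigl[\prod_{i\in S}\tilde x_i\,z(w_i)\Bigr].
\]
Hoeffding's inequality gives $\Pr[|S|<\ell/4]\le\exp(-\ell/8)\le\eps/2$. So if
the left side is at least $\eps$, the inner expectation is at least $\eps/2$
for some $S$ with $|S|\ge\ell/4$.

The subtuple $w_S$ is $\sqrt\ell\gamma$-splittable, by Lemma~\ref{lem:split}
and because conditional expectation does not increase norms. For every $S$
with $|S|\ge\ell/4$, apply Theorem~\ref{thm:decode} to $w_S$ with
$\beta=\eps/2$ and $\tilde y=\E[\prod_{i\in S}\tilde x_i\mid w_S]$. Run the
unique decoder on all the resulting words, and keep the codewords whose
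liftings have agreement at least $\eps$ with the received word.
\end{proof}

\appendix

\section{Finite Precision}\label{app}

Suppose that the input and the parameters are rational. Put $\xi=\delta^5$,
and recall that $\delta\le\eta/12\le1/12$. In polynomial time, a numerical
singular value decomposition gives the singular values of some operator $T'$
within $\xi$ of $T_g$ in operator norm, together with rational vectors within
$\xi$ of the singular vectors of $T'$. Build the grid from these vectors, and
round the values of each $g_f$ toward zero to multiples of $\delta^2$. The
rounding keeps bit lengths from growing between rounds.

By Weyl's inequality and Lemma~\ref{lem:rank} with $\tau=\delta-\xi$, the
operator $T'$ has $r\le3/\delta^2$ singular values that are at least $\delta$.
So the bound on the list size keeps its form. Define $f$ as in the proof of
Lemma~\ref{lem:step}, using the exact singular vectors of $T'$. It
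satisfies~\eqref{eq:pyth} and $\norm{T_g(z-f)}\le2\delta+2\xi$. The computed
grid point $\hat f$ with the same coefficients is within $r\xi\le\delta^2/4$
of $f$. Hence
\[
  \norm{z-\hat f}^2+\norm{\hat f}^2\le1+\delta^2
  \qquad\text{and}\qquad
  \norm{T_gz-T_g\hat f}\le2\delta+\delta^2.
\]
Since $1-\eta+\delta^2\le\rho^2$, the rest of that proof applies to $\hat f$.
Including the rounding, the error in the second alternative is at most
$2\delta+2\delta^2+\lambda\le3\delta$. Thus Lemma~\ref{lem:step} holds as
stated for the computed objects.

\end{document}
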